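\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture*}{Conjecture}
\newcommand{\Crit}{\operatorname{Crit}}

\title{Integral characterization for the monotonicity of the period in reversible quadratic centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Critical periods of reversible quadratic centers are usually studied through expansions at the two boundaries of the period annulus. At the outer boundary, the available expansions break down along two segments of Loud's parameter plane $(D,F)$. The behavior on these segments is the subject of a conjecture of Marde\v{s}i\'c, Mar\'in and Villadelprat (2006), which Mar\'in and Villadelprat (2022) refined into four assertions.

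We prove the first of these assertions and disprove the other three. Using the classical first integral and a companion potential system, we show that the first period constant, evaluated at a moving parameter, controls the derivative of the period on the whole annulus. In particular, there are no critical periods outside an explicit bounded set of parameters, and a line $F=\mathrm{const}$ contains a center with a critical period if and only if $20F^2-60F+13<0$.
\end{abstract}

\textbf{Keywords:} Quadratic centers, Critical periods, Poincar\'e half-maps, Inverse integrating factors.

\textbf{MSC2020:} 34C07, 34C23, 34C25.

\tableofcontents

\section{Introduction}\label{sec:intro}

The period function of a center assigns to each orbit of the period annulus its period. Its isolated critical points, the critical periods, play a role similar to that of limit cycles in Hilbert's sixteenth problem. Chicone \cite{Chi} conjectured that a quadratic center has at most two of them, and none unless it is reversible; see also \cite[Problem 15]{Gas}. The Hamiltonian and codimension four centers were settled in \cite{CoGa,Zhao}, and the Lotka--Volterra centers are treated in \cite{LLLW,LLW,LVc}. By \cite{GGV}, the reversible case reduces to Loud's family
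\begin{equation}\label{eq:loud}
\left\{\begin{array}{l}
\dot x=-y(1-x),\\
\dot y=x+Dx^2+Fy^2,
\end{array}\right.
\qquad \mu=(D,F)\in\mathbb{R}^2 .
\end{equation}

The situation near the center is well understood. The first period constant is a positive multiple of
\begin{equation}\label{eq:p}
p(D,F)=10D^2+10DF-D+4F^2-5F+1,
\end{equation}
and at most two critical periods bifurcate from the center \cite{ChJa}. By Loud's theorem \cite{Loud}, the center of \eqref{eq:loud} is isochronous exactly when $\mu$ is one of the points
\begin{equation}\label{eq:iso}
(0,1),\quad (-\tfrac12,2),\quad (-\tfrac12,\tfrac12),\quad (0,\tfrac14).
\end{equation}

The outer boundary is harder, because its shape changes with $\mu$ and each shape needs its own asymptotic expansion. Let $\Crit(\mu)$ be the criticality at the outer boundary, that is, the number of critical periodic orbits that can bifurcate from it (Definition \ref{def:crit}). Its study was begun by Marde\v{s}i\'c, Mar\'in and Villadelprat. In \cite{MMV} they conjectured that, among the parameters left unspecified there, the bifurcation values are exactly the points of $\{0\}\times[0,\frac12]$. After a series of works, Mar\'in and Villadelprat \cite{MV} computed $\Crit(\mu)$ outside the segments $\{-1\}\times[0,1]$ and $\{0\}\times[0,2]$, where the boundary has a nilpotent singularity. For these segments they proposed the following.

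\begin{conjecture*}[{\cite[Section 1]{MV}}]\leavevmode
\begin{enumerate}
\item[(a)] $\Crit(-1,F)=0$ for $F\in[0,1]$.
\item[(b)] $\Crit(0,F)=1$ for $F\in(0,2]$.
\item[(c)] $\Crit(0,0)=2$.
\item[(d)] A curve of bifurcation values at the interior of the period annulus arrives at $(0,0)$, tangent to $D=0$.
\end{enumerate}
\end{conjecture*}

The main goal of this work is to decide these assertions. Put
$$
F_\pm=\tfrac32\pm\sqrt{\tfrac85},\qquad F_-=0.2350\ldots,\qquad F_+=2.7649\ldots
$$
In short, we prove the following.
\begin{enumerate}
\item Assertion (a) is true and assertions (b), (c), (d) are false. In fact, $\Crit(0,F)=0$ for $0\leqslant F<F_-$, while $\Crit(0,F)\geqslant2$ on an interval $F_*<F\leqslant\frac14$.
\item The period function has no critical periods, on the whole annulus, unless $\mu$ lies in one of four explicit bounded rectangles. They are contained in the strip $F_-<F<F_+$, and this strip cannot be narrowed.
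\end{enumerate}
The formal statements are Theorems \ref{th:monotone} and \ref{th:conjecture} and Corollary \ref{cor:bounded}. Chicone's bound inside the four rectangles is not proved here.

Some regions of global monotonicity were already known. Villadelprat \cite{Vil} found them by conjugating \eqref{eq:loud} to a potential system and applying Schaaf's criterion \cite{Sch}; see also \cite{Cho}. They overlap ours but, as explained in \cite{MV}, they do not settle the two segments. Our regions also contain the line $F=D+1$, studied by Gasull and Rojas \cite{GaRo}, and a neighborhood of the segment $(-1,0)\times\{0\}$, whose outer boundary is studied in \cite{MSV}.

Our presentation of the half-map parallels that of Carmona and Fern\'andez-S\'anchez \cite{CaFe} for linear systems. They divide the orthogonal vector field by an inverse integrating factor and integrate it along a Jordan curve that contains an arc of orbit. This describes the Poincar\'e half-map and its flight time by integrals that need not be evaluated, so that no division into cases appears. For \eqref{eq:loud} the same computation recovers the classical first integral. The main step is the following. Each arc is also an orbit of a companion potential system, which depends on the arc, and the two flight times have the same derivative with respect to their own energies. The second derivative of the companion potential turns out to be the same for all the arcs, and Schaaf's expression for it is the polynomial \eqref{eq:p}, up to a positive factor.

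Section \ref{sec:half} gives the integral characterization of the half-map. Section \ref{sec:integral} introduces the companion system and the resulting expressions for the derivative of the period. Their sign is analyzed in Section \ref{sec:sign}. Section \ref{sec:outer} deals with the two segments, and Section \ref{sec:conclusions} describes what remains open.

\section{Poincar\'e half-maps for Loud's centers}\label{sec:half}

In the variable $z=1-x$, system \eqref{eq:loud} reads
\begin{equation}\label{eq:sys}
\dot z=zy,\qquad \dot y=Fy^2-g(z),\qquad g(z)=(z-1)(1+D-Dz).
\end{equation}
The center is $(1,0)$. Since the line $z=0$ is invariant, the period annulus lies in the half-plane $\Omega=\{z>0\}$. The divergence of \eqref{eq:sys} is $(1+2F)y$, so
$$
V(z)=z^{1+2F}
$$
is an inverse integrating factor in $\Omega$. In other words, the vector field
$$
G(z,y)=\frac{1}{V(z)}\,\bigl(g(z)-Fy^2,\ zy\bigr),
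$$
which is orthogonal to the flow, is conservative in $\Omega$.

Take the section $\Sigma=\{y=0\}$. By reversibility, an orbit of the annulus meets $\Sigma$ at exactly two points $z_-<1<z_+$, and $z$ increases along its upper arc. The Poincar\'e half-map sends $z_-$ to $z_+$, and the period $T$ is twice its flight time. The annulus contains no equilibria, so $z=1$ is the only zero of $g$ in $[z_-,z_+]$. Define
$$
U(z)=2\int_1^z\frac{g(s)}{V(s)}\,ds .
$$

\begin{proposition}\label{prop:half}
The half-map satisfies $\int_{z_-}^{z_+}g(s)/V(s)\,ds=0$. If $h$ denotes the common value $U(z_-)=U(z_+)$, then the orbit is the curve $y^2=Y$, $z_-\leqslant z\leqslant z_+$, where
\begin{equation}\label{eq:Y}
Y=z^{2F}\bigl(h-U(z)\bigr)=2z^{2F}\int_z^{z_+}\frac{g(s)}{V(s)}\,ds,
\end{equation}
and its period is
\begin{equation}\label{eq:T}
T(h)=2\int_{z_-}^{z_+}\frac{dz}{z\sqrt Y}.
\end{equation}
\end{proposition}

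\begin{proof}
Let $(z,y)$ be a point of the upper arc. Integrate $G$ along the Jordan curve formed by the arc from $(z_-,0)$ to $(z,y)$, the vertical segment down to $(z,0)$, and the segment of $\Sigma$ back to $(z_-,0)$. The total integral vanishes, and so does the integral along the arc. Hence
$$
\frac{y^2}{2z^{2F}}+\int_{z_-}^z\frac{g(s)}{V(s)}\,ds=0 .
$$
The choice $(z,y)=(z_+,0)$ gives the first assertion, and then \eqref{eq:Y} follows. Formula \eqref{eq:T} comes from $dt=dz/(zy)$.
\end{proof}

The function $H=z^{-2F}y^2+U(z)$ is the classical first integral of Loud's system. Its explicit form changes at $F=0,\frac12,1$, but we shall never need it. Since $dh/dz_+>0$, the level $h$ is an analytic parameter on the annulus and it increases outwards. An orbit is \emph{critical} if its level is an isolated zero of $T'$.

\begin{definition}\label{def:crit}
The outer boundary $\Pi_\mu$ is the boundary in $\mathbb{RP}^2$ of the period annulus, with the center removed. The criticality $\Crit(\mu_0)$ is the supremum of the integers $j\geqslant0$ with the following property: there are parameters $\mu_n\to\mu_0$, and $j$ distinct critical orbits in the annulus of each $\mu_n$, all of which tend to $\Pi_{\mu_0}$ in the Hausdorff distance.
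\end{definition}

This is the sequential form of the definition in \cite{MV}. The next lemma translates it in terms of $h$.

\begin{lemma}\label{lem:hausdorff}
Assume that, for $\mu=\mu_0$, the only positive zero of $g$ is $z=1$, and that $U\to+\infty$ both as $z\to0$ and as $z\to+\infty$. Let $\mu_n\to\mu_0$ and let $\gamma_n$ be an orbit of level $h_n$ in the annulus of $\mu_n$. Then $\gamma_n\to\Pi_{\mu_0}$ if and only if $h_n\to+\infty$.
\end{lemma}

\begin{proof}
For $\mu_0$, every positive level set of $H$ is a periodic orbit. Thus $\Pi_{\mu_0}$ is the boundary of $\Omega$.

Suppose that $h_n\to+\infty$. For large $n$, a given compact convex subset of $\Omega$ containing the center is disjoint from $\gamma_n$, and hence enclosed by it. So $\gamma_n$ eventually lies in any neighborhood of $\Pi_{\mu_0}$. Moreover, each point of $\Pi_{\mu_0}$ is the end of an arbitrarily short arc in $\Omega$, and $\gamma_n$ must cross this arc for large $n$. As $\Pi_{\mu_0}$ is compact, $\gamma_n\to\Pi_{\mu_0}$.

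Suppose instead that $h_n\leqslant b$ along a subsequence, and let $\gamma$ be the orbit of level $b+1$ for $\mu_0$. For large $n$ in the subsequence, the function $H$ of $\mu_n$ exceeds $b$ on $\gamma$ and is at most $b$ on the disc bounded by $\gamma_n$. Thus $\gamma$ encloses $\gamma_n$, which stays away from $\Pi_{\mu_0}$.
\end{proof}

\section{Integral expression for the derivative of the period: companion system}\label{sec:integral}

Call a function $Y(w)$ \emph{admissible} on $[w_-,w_+]$ if it is real analytic on this closed interval, positive in its interior, and has simple zeros at both ends. Then $\sqrt Y$ is single-valued on a thin complex loop around the interval. We orient the loop so that
$$
\oint\varphi\,Y^{-1/2}dw=2\int_{w_-}^{w_+}\varphi\,Y^{-1/2}dw
$$
for every analytic function $\varphi$, and we define
$$
\mathcal{Q}[Y]=-\frac12\oint Y^{-3/2}\,dw .
$$
The sign of $\mathcal{Q}[Y]$ does not change if $Y$ is multiplied by a positive constant or if $w$ undergoes an increasing affine change. From now on, primes denote derivatives with respect to $w$, except in $T'(h)$.

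The curve $y^2=Y(w)$ is an orbit of the \emph{companion system} $\dot w=y$, $\dot y=Y'(w)/2$. The nearby orbits of this system are $y^2=Y(w)+\epsilon$, and $\mathcal{Q}[Y]$ is the derivative of their period at $\epsilon=0$. We shall use the notation
$$
N=-Y'',\qquad S=5N'^2-3NN'' .
$$

\begin{theorem}\label{th:companion}
Regard the function \eqref{eq:Y} as a function of $w=\int_1^z s^{2F-1}ds$. Then it is admissible and
\begin{equation}\label{eq:recip}
T'(h)=\mathcal{Q}[Y].
\end{equation}
Moreover, writing $g_z=dg/dz=1+2D-2Dz$,
\begin{equation}\label{eq:N}
Y'=z^{-2F}(2FY-2g),\qquad N=2z^{1-4F}g_z ,
\end{equation}
and, wherever $g_z\neq0$,
\begin{equation}\label{eq:S}
S=2z^{-4F}N^2\,p(d,F),\qquad\text{where}\quad d=\frac{Dz}{1+2D-2Dz}.
\end{equation}
In particular, $N$ and $S$ do not depend on $h$.
\end{theorem}

\begin{proof}
The zeros of $Y$ are simple because $g(z_\pm)\neq0$. By \eqref{eq:T}, $T(h)=\oint z^{-1}Y^{-1/2}dz$, and the loop can be kept fixed when $h$ varies slightly. Since $\partial Y/\partial h=z^{2F}$,
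$$
T'(h)=-\frac12\oint Y^{-3/2}z^{2F-1}dz=\mathcal{Q}[Y].
$$
Next, $d/dw=z^{-2F}\delta$ with $\delta=z\,d/dz$, and $\delta U=2gz^{-2F}$. Hence
$$
Y'=2F(h-U)-2gz^{-2F},\qquad \delta Y'=-2z^{1-2F}g_z,
$$
which gives \eqref{eq:N}. Finally, put $n=\delta N/N=1-4F-2d$. From $\delta d=d+2d^2$ we obtain
$$
N'=z^{-2F}nN,\qquad N''=z^{-4F}\bigl(n^2-2Fn-2d-4d^2\bigr)N .
$$
Therefore $S=2z^{-4F}N^2\bigl(n(n+3F)+3d+6d^2\bigr)$, and
$$
(1-4F-2d)(1-F-2d)+3d+6d^2=p(d,F). \qedhere
$$
\end{proof}

\begin{remark}
Identity \eqref{eq:recip} is an instance of the classical symmetry of the mixed derivatives of an action integral. Exchanging the roles of the energy and of another coefficient is known in mechanics as coupling-constant metamorphosis \cite{HGDR}. What makes the exchange useful here is formula \eqref{eq:S}.
\end{remark}

We now turn $\mathcal{Q}$ into convergent real integrals.

\begin{lemma}\label{lem:eta}
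Let $Y$ be admissible and let $\eta$ be a Lipschitz function on $[w_-,w_+]$ such that $\eta Y'=1$ at both ends. Then
\begin{equation}\label{eq:eta}
\mathcal{Q}[Y]=\int_{w_-}^{w_+}\frac{\eta Y'-2\eta'Y-1}{Y^{3/2}}\,dw .
\end{equation}
On any subinterval where $\eta=1/Y'$, the integrand equals $-2N/(Y'^2\sqrt Y)$.
\end{lemma}

\begin{proof}
We have $(\eta Y'-2\eta'Y)Y^{-3/2}=-2(\eta Y^{-1/2})'$. If $\eta$ is affine, this derivative has zero integral along the loop, and the numerator in \eqref{eq:eta} is $Y$ times an analytic function. This proves \eqref{eq:eta} for affine $\eta$. Any other $\eta$ differs from the affine one by a Lipschitz function $\eta_0$ that vanishes at both ends. The integral is the same, since $\eta_0Y^{-1/2}$ tends to zero there. The last assertion follows from $(1/Y')'=N/Y'^2$.
\end{proof}

The sign conclusions of the next result are Schaaf's criterion \cite{Sch}. We give a proof because we also need the formula.

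\begin{proposition}\label{prop:schaaf}
Let $Y$ be admissible and put $C=3NY'^2+6YN^2+2YY'N'$. Assume that one of the following conditions holds on $[w_-,w_+]$:
\begin{enumerate}
\item[(i)] $N>0$ and $S$ does not change sign;
\item[(ii)] $N$ has exactly one zero $w_0$, this zero is simple, and $S\geqslant0$ wherever $N>0$.
\end{enumerate}
Then $C>0$ wherever $N>0$, and
\begin{equation}\label{eq:main}
\mathcal{Q}[Y]=\int_{\{N>0\}}\frac{8NS\,Y^{3/2}}{C^2}\,dw+\int_{\{N<0\}}\frac{2|N|}{Y'^2\sqrt Y}\,dw .
\end{equation}
\end{proposition}

\begin{proof}
The set $\{N>0\}$ is not empty, because $Y'(w_-)>0>Y'(w_+)$. In case (ii), the set $\{N\leqslant0\}$ is an interval, possibly a point, that contains one of the ends. There $Y$ is convex, so $|Y'|$ is at least its value at that end. Hence, in both cases, $Y'$ has a single zero $w_*$, and $N(w_*)>0$.

Put $M=3NY'+2YN'$, so that $C=MY'+6YN^2$. Then
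$$
M'=5N'Y'-3N^2+2YN'',\qquad C'=5N'Y'^2+10YNN'+2YY'N'',
$$
and substitution gives
\begin{equation}\label{eq:ident}
3NC'-5N'C=-2YY'S,\qquad M'C-MC'=-3N^2C-4Y^2NS .
\end{equation}
By the first identity, on $\{N>0\}$,
$$
\bigl(CN^{-5/3}\bigr)'=-\tfrac23N^{-8/3}\,YY'S .
$$
If $S\geqslant0$, the function $CN^{-5/3}$ attains its minimum at $w_*$, where $C=6YN^2>0$. In case (i) with $S\leqslant0$, it attains its minimum at an end, where $C=3NY'^2>0$. Thus $C>0$ on $\{N>0\}$.

Define $\eta=M/C$ on $\{N>0\}$ and $\eta=1/Y'$ on $\{N\leqslant0\}$. In case (ii), the quotient $M/C$ is analytic at $w_0$, with value $1/Y'(w_0)$. Indeed, if $w_0$ is an interior point, then $C=MY'=2YY'N'\neq0$ at $w_0$. If $w_0$ is an end, then $M=C=0$ and $C'=M'Y'=5N'Y'^2\neq0$ at $w_0$. So $\eta$ is Lipschitz, and $\eta Y'=1$ at both ends. On $\{N>0\}$, the second identity in \eqref{eq:ident} gives
$$
\eta Y'-2\eta'Y-1=-\frac{6YN^2}{C}-\frac{2Y(M'C-MC')}{C^2}=\frac{8Y^3NS}{C^2}.
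$$
Lemma \ref{lem:eta} now yields \eqref{eq:main}.
\end{proof}

\section{Analysis of the sign of the derivative}\label{sec:sign}

By \eqref{eq:S}, the sign of the first integrand in \eqref{eq:main} depends only on the value of $d$. Note that $d=D$ at the center. At every point with $z>0$ and $N>0$, the equalities
$$
d=\frac{Dz}{g_z},\qquad 1+2d=\frac{1+2D}{g_z}
$$
show that $d$ has the sign of $D$ and $1+2d$ has the sign of $1+2D$. Therefore $d$ and $D$ belong to the same member of the partition
\begin{equation}\label{eq:partition}
(-\infty,-\tfrac12),\quad\{-\tfrac12\},\quad(-\tfrac12,0),\quad\{0\},\quad(0,+\infty).
\end{equation}
This turns information at the center into information on the whole annulus.

\begin{theorem}\label{th:monotone}
Fix $F\in\mathbb{R}$ and a member $J$ of the partition \eqref{eq:partition}.
\begin{enumerate}
\item If $p(\cdot,F)$ is nonnegative and not identically zero on $J$, then $T'>0$ on the whole annulus for every $D\in J$.
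\item If $p(\cdot,F)$ is nonpositive and not identically zero on $J$, then $T'<0$ on the whole annulus for every $D\in J$.
\item If $p(\cdot,F)$ changes sign on $J$, then the center has a critical period for some $D\in J$.
\end{enumerate}
The remaining case, $p(\cdot,F)\equiv0$ on $J$, corresponds to the isochrones \eqref{eq:iso}.
\end{theorem}

\begin{proof}
By \eqref{eq:N}, $N$ has at most one zero, and it is simple. If $J$ is an open interval, then $d$ is a nonconstant M\"obius function of $z$. If $J$ is a point, then $d\equiv D$. Hence, in the first two statements, $S$ has the sign of $p(\cdot,F)$ on $\{N>0\}$, except at two points at most.

The first statement follows from \eqref{eq:recip} and \eqref{eq:main}. In the second one, $J$ must be bounded, so $-\frac12\leqslant D\leqslant0$. Then $N>0$ for all $z>0$, and Proposition \ref{prop:schaaf}(i) applies.

For the third statement, let $p(\cdot,F)$ change sign at $D_*\in J$. As $D_*\notin\{0,-\frac12\}$, Loud's theorem shows that $(D_*,F)$ is not isochronous. So $T'(h_0)\neq0$ for some level $h_0$, and this orbit and this sign persist for $D$ near $D_*$. Choose such a $D$ for which $p(D,F)$ has the opposite sign. By \eqref{eq:S} and Proposition \ref{prop:schaaf}(i), $T'(h)$ has the sign of $p(D,F)$ for small $h>0$. Thus the analytic function $T'$ changes sign in $(0,h_0)$.

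Finally, $p(\cdot,F)\equiv0$ on $J$ forces $J$ to be a point, and
\begin{equation}\label{eq:pvalues}
p(0,F)=(4F-1)(F-1),\qquad p(-\tfrac12,F)=2(2F-1)(F-2).
\end{equation}
These values vanish exactly at the points \eqref{eq:iso}.
\end{proof}

\begin{corollary}\label{cor:regions}
Let $\mu$ be different from the points \eqref{eq:iso}. Then $T'>0$ on the whole annulus if $F\notin(F_-,F_+)$, and also if $\mu$ lies in one of the quadrants
$$
\begin{array}{ll}
\{D\geqslant0,\ F\geqslant1\},&\{D\geqslant-\frac12,\ F\geqslant2\},\\[3pt]
\{D\leqslant-\frac12,\ F\leqslant\frac12\},\qquad&\{D\geqslant0,\ F\leqslant\frac14\}.
\end{array}
$$
If $\mu\in[-\frac12,0]\times[\frac12,1]$, then $T'<0$ on the whole annulus.
\end{corollary}

\begin{proof}
Each of these regions is a union of sets $J\times\{F\}$, so it suffices to find the sign of $p$ on it. The discriminant of $p(\cdot,F)$ is $-3(20F^2-60F+13)$, whose roots are $F_\pm$. This settles the case $F\notin(F_-,F_+)$.

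The polynomial $p$ is strictly convex and vanishes at the points \eqref{eq:iso}, which are the vertices of the quadrants. Its gradients there are $(9,3)$, $(9,6)$, $(-6,-6)$ and $(\frac32,-3)$, respectively. Hence $p>0$ on each quadrant, except at its vertex. At the corners of the rectangle, $p$ takes the values $0$, $-\frac12$, $0$, $-2$. So $p<0$ on the rectangle, except at its two isochronous corners.
\end{proof}

For large $|D|$ the annulus is small, and $d$ covers only a part of $J$.

\begin{proposition}\label{prop:large}
If $D\geqslant\frac7{10}$ or $D\leqslant-7$, then $T'>0$ on the whole annulus.
\end{proposition}

\begin{proof}
We may assume that $F_-<F<F_+$, so $1<1+2F<7$. The discriminant of $p(d,\cdot)$ is $-3(10d-1)(2d+3)$. By Proposition \ref{prop:schaaf}, it is enough to show that $d\notin[-\frac32,\frac1{10}]$ at the points of an orbit where $N>0$. In the variable $t=D(1-z)$,
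$$
g_z=1+2t,\qquad d=\frac{D-t}{1+2t},\qquad U=\frac{2}{D^2}\int_0^t s(1+s)\rho(s)\,ds,
$$
where $\rho(s)=(1-s/D)^{-1-2F}$. There is an equilibrium on $\Sigma$ at $t=-1$, so the level of any orbit of the annulus is smaller than $U|_{t=-1}$. Consequently, if $b>0$ and
\begin{equation}\label{eq:b}
\int_{-1}^b s(1+s)\rho(s)\,ds\geqslant0,
\end{equation}
then $t<b$ along the orbit.

Let $D\geqslant\frac7{10}$. Then $\rho$ is increasing and $\rho(0)=1$, so $s(1+s)\rho(s)\geqslant s(1+s)$ on $[-1,\frac12]$. The last function has zero integral there, and \eqref{eq:b} holds with $b=\frac12$. For $|t|<\frac12$ we get $d>\frac1{10}$.

Let $D\leqslant-7$. On $[0,1]$ we have $\rho(s)\geqslant e^{-s}$. On $[-1,0]$, convexity and $(7/6)^7<3$ give $\rho(s)\leqslant(1-|s|/7)^{-7}\leqslant1+2|s|$. Thus the integral in \eqref{eq:b} with $b=1$ is at least $3-7/e-\frac13>0$. For $-\frac12<t<1$ we get $d<-2$.
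\end{proof}

\begin{corollary}\label{cor:bounded}
If the center of \eqref{eq:loud} has a critical period, then $\mu$ belongs to one of the rectangles
$$
\begin{array}{ll}
(0,\frac7{10})\times(\frac14,1),&(-\frac12,0)\times(F_-,\frac12),\\[3pt]
(-\frac12,0)\times(1,2),\qquad&(-7,-\frac12)\times(\frac12,F_+).
\end{array}
$$
For a given $F$, there is a value of $D$ for which the center has a critical period if and only if $F_-<F<F_+$.
\end{corollary}

\begin{proof}
Theorem \ref{th:monotone} excludes the lines $D=0$ and $D=-\frac12$. Corollary \ref{cor:regions} and Proposition \ref{prop:large} exclude the other points outside the rectangles. If $F_-<F<F_+$, then $p(\cdot,F)$ has two simple real roots. By \eqref{eq:pvalues}, at least one of them is different from $0$ and $-\frac12$, so the third statement of Theorem \ref{th:monotone} applies.
\end{proof}

\section{Criticality at the outer boundary}\label{sec:outer}

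Corollary \ref{cor:regions} already contradicts assertions (b), (c) and (d). In this section we first show that pairs of critical periods do bifurcate from the outer boundary along $D=0$, although far from $(0,0)$. Then we prove assertion (a).

Let $0<F\leqslant\frac14$ and $-\frac12<D<0$, and put $m=1/(2F)\geqslant2$. For a given orbit, define
\begin{equation}\label{eq:theta}
v=\Bigl(\frac z{z_+}\Bigr)^{2F},\qquad r=\Bigl(\frac{z_-}{z_+}\Bigr)^{2F},\qquad \theta=\frac{-2Dz_+}{1+2D-2Dz_+}\in(0,1).
\end{equation}
The variable $v$ is an increasing affine function of $w$. By \eqref{eq:N}, $Y$ is a positive multiple of the solution $Y_{F,\theta,r}$ of
\begin{equation}\label{eq:model}
-\frac{d^2Y}{dv^2}=(1-\theta)v^{m-2}+\theta v^{2m-2},\qquad Y(r)=Y(1)=0 .
\end{equation}
Hence $T'(h)$ has the sign of
$$
q(F,\theta,r)=\mathcal{Q}[Y_{F,\theta,r}],
$$
computed in the variable $v$. The function $q$ is defined for all $\theta\in[0,1]$ and $r\in(0,1)$.

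\begin{lemma}\label{lem:q}
The function $q$ extends continuously to $(0,\frac14]\times[0,1]\times[0,1)$. Moreover, $q(\frac14,\frac14,0)<0$, while $q(F,0,0)>0$ and $q(F,1,0)>0$ for $0<F<\frac14$.
\end{lemma}

\begin{proof}
In this proof, $v$ takes the place of $w$. Problem \eqref{eq:model} also makes sense for $r=0$. Its solution is strictly concave, it satisfies $|Y''|\leqslant1$, and both $Y$ and $Y'$ are continuous in $(F,\theta,r,v)$.

Use \eqref{eq:eta} with $\eta$ affine. The numerator vanishes at both ends and is Lipschitz, so it is $O\bigl((v-r)(1-v)\bigr)$. By concavity, $Y$ is at least a positive constant times $(v-r)(1-v)$. Both bounds are locally uniform in $(F,\theta,r)$, including at $r=0$. Thus the integrand is $O\bigl(((v-r)(1-v))^{-1/2}\bigr)$. After mapping $[r,1]$ affinely onto $[0,1]$, dominated convergence gives the continuous extension.

The computation that led to \eqref{eq:S} now gives
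$$
S=\frac{2m^2}{v^2}N^2p(d,F),\qquad d=-\frac{\theta v^m}{2(1-\theta+\theta v^m)} .
$$
For $\theta=0$ and $\theta=1$ we have $d\equiv0$ and $d\equiv-\frac12$, respectively. In both cases \eqref{eq:pvalues} gives $S>0$ when $F<\frac14$. For $F=\theta=\frac14$ we have $-\frac18\leqslant d<0$ and $p(d,\frac14)=d(10d+\frac32)<0$, so $S<0$.

In these three cases Proposition \ref{prop:schaaf}(i) applies for $0<r\leqslant\frac14$. It shows that $q$ has the sign of $S$ and that
$$
|q|\geqslant\int_{1/2}^{3/4}\frac{8N|S|\,Y^{3/2}}{C^2}\,dv .
$$
On $[\frac12,\frac34]$, the product $N|S|$ is positive and independent of $r$, while $C$ is bounded and $Y$ is bounded away from zero, uniformly in $r$. So the strict signs persist at $r=0$.
\end{proof}

\begin{proposition}\label{prop:two}
There is $F_*\in[F_-,\frac14)$ such that $\Crit(0,F)\geqslant2$ for every $F\in(F_*,\frac14]$.
\end{proposition}

\begin{proof}
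By Lemma \ref{lem:q}, there is $F_*\in[F_-,\frac14)$ such that $q(F,\frac14,0)<0$ for $F_*<F\leqslant\frac14$. Fix $F\in(F_*,\frac14)$. The same lemma provides $0<\theta_1<\theta_2=\frac14<\theta_3<1$ at which $q(F,\cdot,0)$ has the signs $+,-,+$.

For $-\frac12<D\leqslant0$, the parameter $(D,F)$ satisfies the hypotheses of Lemma \ref{lem:hausdorff}. In particular, every $z_+>1$ corresponds to an orbit of the annulus. For small $D<0$, consider the three orbits with
$$
z_+=\frac{\theta_i(1+2D)}{2|D|(1-\theta_i)},\qquad i=1,2,3 .
$$
In \eqref{eq:theta} they have $\theta=\theta_i$, and $r<z_+^{-2F}\to0$ as $D\to0^-$. Hence, for small $|D|$, the signs of $T'$ on them are $+,-,+$, and there are two critical orbits between them. As $D\to0^-$, these critical orbits satisfy $z_+\to+\infty$, and so $h\to+\infty$. By Lemma \ref{lem:hausdorff} they tend to $\Pi_{(0,F)}$.

For $F=\frac14$, take $F_n\nearrow\frac14$ and choose $D_n\in(-\frac1n,0)$ so that $(D_n,F_n)$ has two critical orbits with $z_+>n$. Then apply Lemma \ref{lem:hausdorff} at $(0,\frac14)$.
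\end{proof}

Near $D=-1$, with $F>\frac12$, the function $S$ changes sign. We show that, on large orbits, the region $\{N<0\}$ dominates.

\begin{proposition}\label{prop:minusone}
There are $\delta_0,h_0>0$ such that, if $|D+1|\leqslant\delta_0$ and $\frac12\leqslant F\leqslant\frac{21}{20}$, then $T'(h)>0$ for every orbit of the annulus with $h\geqslant h_0$.
\end{proposition}

\begin{proof}
Put $\nu=2F\in[1,\frac{21}{10}]$ and assume that $|D+1|\leqslant\frac1{10}$. We write $k$ and $K$ for positive absolute constants, which may change from line to line. From $g=(z-1)\bigl(1+|D|(z-1)\bigr)$ we get
$$
\begin{array}{ll}
0\leqslant g\leqslant2z^2\quad(z\geqslant1),&g\geqslant z^2/2\quad(z\geqslant4),\\[3pt]
|g|\leqslant|D+1|+2z\quad(0<z\leqslant1),\qquad&g_z\leqslant-\frac13\quad(0<z\leqslant\frac14).
\end{array}
$$
Define $\lambda\in(0,1)$ by $\int_1^{1/\lambda}t^{-11/10}dt=8$. The function $U$ is uniformly bounded on $[\frac14,4/\lambda]$. So, for large $h$, we have $z_-<\frac14$ and $\lambda z_+>4$.

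For $4\leqslant z\leqslant\lambda z_+$, formula \eqref{eq:Y} gives
\begin{equation}\label{eq:Ylower}
Y\geqslant z^2\int_1^{z_+/z}t^{1-\nu}dt\geqslant8z^2\geqslant4g .
\end{equation}
On $[\frac14,4]$ we have $Y\geqslant kh$, and $g$ is bounded. Therefore, for large $h$,
\begin{equation}\label{eq:Yprime}
z^\nu Y'=\nu Y-2g\geqslant Y/2\qquad\text{for }\tfrac14\leqslant z\leqslant\lambda z_+ .
\end{equation}
Also $Y'>0$ on $[z_-,\frac14]$, because $N<0$ there.

Apply Lemma \ref{lem:eta} with $\eta=1/Y'$ for $z\leqslant\lambda z_+$, and with $\eta$ affine in $w$ on the rest of the interval. We obtain $T'(h)=I_1+I_2+I_3$, where the terms are the contributions of $[z_-,\frac14]$, $[\frac14,\lambda z_+]$ and $[\lambda z_+,z_+]$. By \eqref{eq:N}, $I_1$ and $I_2$ are integrals of
\begin{equation}\label{eq:form}
\frac{-4z^\nu g_z}{(\nu Y-2g)^2\sqrt Y}\,dz .
\end{equation}

\emph{Upper bound for $|I_2|$.} Since $2-\nu\leqslant1/\nu$, we have $U\leqslant Kz^{1/\nu}$ for $z\geqslant\frac14$. So there is an absolute constant $k_0>0$ such that $U\leqslant h/2$ on $[\frac14,k_0h^\nu]$. In particular, $z_+>k_0h^\nu$, and $Y\geqslant hz^\nu/2$ on that interval. By \eqref{eq:Yprime}, the modulus of \eqref{eq:form} is at most $Kz^{\nu+1}Y^{-5/2}dz$. Using \eqref{eq:Ylower} beyond $k_0h^\nu$, we get
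$$
|I_2|\leqslant Kh^{-5/2}\int_{1/4}^{k_0h^\nu}z^{1-3\nu/2}dz+K\int_{k_0h^\nu}^{+\infty}z^{\nu-4}dz\leqslant Kh^{-2}+Kh^{\nu(\nu-3)} .
$$
Here we have used that $2-\frac{3\nu}2\leqslant\frac1{2\nu}$ for $\nu\geqslant1$.

\emph{Upper bound for $|I_3|$.} Put $Z=z/z_+\in[\lambda,1]$, $\widetilde w=Z^\nu/\nu$ and
$$
\widetilde Y=\frac{Y}{z_+^2}=2Z^\nu\int_Z^1\frac{g(z_+s)}{z_+^2}\,s^{-1-\nu}ds .
$$
The polynomial $g(z_+s)/z_+^2$ has bounded coefficients and is at least $s^2/2$ on $[\lambda,1]$. Hence $\widetilde Y$ is bounded in $C^2$ and $\widetilde Y\geqslant k(1-Z)$. Moreover, $|d\widetilde Y/d\widetilde w|\geqslant k$ at $Z=1$ and, by \eqref{eq:Yprime}, at $Z=\lambda$. The numerator in \eqref{eq:eta} is invariant under this rescaling. It is therefore uniformly Lipschitz in $Z$, and it vanishes at $Z=1$. Since $Y^{-3/2}dw=z_+^{\nu-3}\,\widetilde Y^{-3/2}d\widetilde w$,
$$
|I_3|\leqslant Kz_+^{\nu-3}\leqslant Kh^{\nu(\nu-3)} .
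$$
In our range of $\nu$ we have $2\geqslant1+1/\nu$ and
$$
\nu(3-\nu)-1-\frac1\nu=\frac{(\nu-1)(1+2\nu-\nu^2)}{\nu}\geqslant0 .
$$
Consequently,
\begin{equation}\label{eq:I23}
|I_2|+|I_3|\leqslant Kh^{-1-1/\nu}.
\end{equation}

\emph{Lower bound for $I_1$.} Fix $\varepsilon\in(0,\frac12)$, assume that $|D+1|\leqslant\varepsilon/8$, and put $\zeta=(\varepsilon/h)^{1/\nu}$. If $h$ is large in terms of $\varepsilon$ alone, then $2\zeta<\frac14$ and, for $\zeta\leqslant z\leqslant1$,
$$
|U(z)|\leqslant2\int_\zeta^1\frac{|D+1|+2s}{s^{1+\nu}}\,ds\leqslant\zeta^{-\nu}\bigl(2|D+1|+4\zeta|\log\zeta|\bigr)\leqslant\frac h2 .
$$
Thus $z_-<\zeta$. On $[\zeta,2\zeta]$ we have $Y\leqslant K\varepsilon$ and $|g|\leqslant\varepsilon$. The form \eqref{eq:form} is positive on all of $(z_-,\frac14]$, so we may keep only the part over $[\zeta,2\zeta]$:
$$
I_1\geqslant k\,\zeta^{1+\nu}\varepsilon^{-5/2}=k\,\varepsilon^{1/\nu-3/2}h^{-1-1/\nu}\geqslant k\,\varepsilon^{-1/2}h^{-1-1/\nu}.
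$$
For a sufficiently small absolute constant $\varepsilon$, this exceeds the bound \eqref{eq:I23}. The result follows with $\delta_0=\varepsilon/8$.
\end{proof}

We can now decide the conjecture stated in Section \ref{sec:intro}.

\begin{theorem}\label{th:conjecture}
The following statements hold for family \eqref{eq:loud}.
\begin{enumerate}
\item $\Crit(-1,F)=0$ for every $F\in[0,1]$.
\item $\Crit(0,F)=0$ for every $F\in[0,F_-)$.
\item There is $F_*\in[F_-,\frac14)$ such that $\Crit(0,F)\geqslant2$ for every $F\in(F_*,\frac14]$.
\item There are no bifurcation values at the interior of the period annulus in the half-plane $F<F_-$, which is a neighborhood of $(0,0)$.
\end{enumerate}
Hence assertion (a) is true and assertions (b), (c) and (d) are false.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:regions}, $T'$ has no zeros at all when $F<F_-$. This proves the second and fourth statements. The third one is Proposition \ref{prop:two}.

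For the first statement, let $\mu_0=(-1,F_0)$ with $0\leqslant F_0\leqslant1$. Suppose that $\mu_n=(D_n,F_n)\to\mu_0$ and that $\mu_n$ has a critical orbit $\gamma_n$, with $\gamma_n\to\Pi_{\mu_0}$. By Corollary \ref{cor:regions}, $F_n>\frac12$ for large $n$, and so $F_0\geqslant\frac12$. At $\mu_0$ we have $g=z(z-1)$ and $U=2\int_1^z(s-1)s^{-2F_0}ds$. Since $1\leqslant2F_0\leqslant2$, this function tends to $+\infty$ at $0$ and at $+\infty$. By Lemma \ref{lem:hausdorff}, the levels of $\gamma_n$ tend to $+\infty$. This contradicts Proposition \ref{prop:minusone}.
\end{proof}

\begin{remark}
By \cite[Theorem A]{MV}, the segment $\{-1\}\times[0,1]$ was the last part of the set conjectured in \cite{MMV} to be free of bifurcations where the criticality was not known to vanish. The first statement of Theorem \ref{th:conjecture} closes that gap. The second statement refutes the other half of the conjecture in \cite{MMV}, namely that every point of $\{0\}\times[0,\frac12]$ is a bifurcation value.
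\end{remark}

\section{Conclusions}\label{sec:conclusions}

The integral characterization of the half-map, together with the companion system, gives expressions for the derivative of the period that do not depend on the shape of the outer boundary. In particular, they remain valid where that boundary has a nilpotent singularity. This has allowed us to decide the four assertions of the conjecture of Mar\'in and Villadelprat, and to confine all the critical periods of Loud's family to four bounded rectangles of parameters.

Two questions are not answered here. The first is the exact value of $\Crit(0,F)$ for $F_-\leqslant F\leqslant2$, including the optimal $F_*$. Assertion (b) may still hold on $(\frac14,2]$, where the criticality is known to be at least one \cite{MV}. The second is Chicone's bound inside the rectangles of Corollary \ref{cor:bounded}. There the function $S$ changes sign at most twice on $\{N>0\}$, but we have not been able to deduce from this a bound for the number of zeros of $T'$.

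\end{document}
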